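\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\NR}{\mathcal N_{\R}}

\begin{document}

\begin{center}
{\bfseries\Large Products of two indefinite Hermitian random matrices\\[0.7ex] as Pfaffian point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the joint law of the real and complex eigenvalues of the product of two independent GUE matrices, and more generally of two Hermitised matrix products of arbitrary lengths. The eigenvalues form a Pfaffian point process. Its matrix of skew moments is a Cauchy matrix, so the correlation kernel is explicit. We obtain the scaling limit at the origin. We also find the mean and variance of the number of real eigenvalues, uniformly in the number $M$ of Ginibre factors, and prove a central limit theorem. For $n\times n$ matrices and fixed $M$, the mean is asymptotic to $4\pi^{-3/2}\sqrt{(M+1)n}$ and the ratio of variance to mean tends to $2\sqrt2-2$. The derivation avoids non-compact group integrals: since the characteristic polynomial is real, the law can be identified from averages of Schur functions.
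\end{abstract}

\section{Introduction}

\subsection{Statement of the problem and summary of results}

Fix $n\ge2$ and $M\ge0$. Let $H$ and $H'$ be $n\times n$ GUE matrices, with density proportional to $e^{-\tr H^2}$. Let $G_1,\dots,G_M$ be $n\times n$ complex matrices with densities proportional to $\det(G_m^\dagger G_m)^{\nu_m}e^{-\tr G_m^\dagger G_m}$, where $\nu_m\ge0$. These are Ginibre matrices when $\nu_m=0$. All matrices are independent. Forrester, Ipsen and Liu \cite{FIL} showed that the eigenvalues of the Hermitised product
\[
W_M=G_M^\dagger\cdots G_1^\dagger HG_1\cdots G_M
\]
form a determinantal process on the real line. Our subject is the matrix
\begin{equation}\label{X}
X=H'\,W_M .
\end{equation}
For $M=0$ this is the product of two GUE matrices. A cyclic permutation of the factors shows that the product of two independent Hermitised products, of lengths $M_1$ and $M_2$, has the eigenvalue law of \eqref{X} with $M=M_1+M_2$.

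Neither factor in \eqref{X} is definite, so the eigenvalues need not be real. They are symmetric under complex conjugation, because $X^\dagger=W_MH'$ has the same characteristic polynomial as $X$.

To describe their law we need some weight functions. Write $(f*g)(x)=\int_0^\infty f(x/y)g(y)\,dy/y$, and for $\sigma\in\{0,1\}$ and $x>0$ put
\begin{equation}\label{w}
w_\sigma(x)=\big(4x^\sigma K_0(2x)\big)*\big(x^{\nu_1}e^{-x}\big)*\cdots*\big(x^{\nu_M}e^{-x}\big),
\end{equation}
where $K_0$ is the modified Bessel function. These functions are positive and continuous, and their moments are
\begin{equation}\label{mu}
\mu_\sigma(s)=\int_0^\infty x^sw_\sigma(x)\,dx=\Gamma\Big(\frac{s+\sigma+1}2\Big)^2\prod_{m=1}^M\Gamma(s+\nu_m+1),\qquad s>-1.
\end{equation}
For an integer $j\ge0$, let $\mu(j)$ mean $\mu_0(j)$ if $j$ is even and $\mu_1(j)$ if $j$ is odd. For positive arguments define
\begin{equation}\label{kappa}
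\omega(r)=\int_{-\infty}^\infty w_0(re^{-t})w_1(re^{t})\,dt,\qquad
\kappa(x,y)=\begin{cases}
\ \ \int_0^\infty w_0(xe^{-t})w_1(ye^t)\,dt,& x<y,\\[.4ex]
-\int_{-\infty}^0 w_0(xe^{-t})w_1(ye^t)\,dt,& x>y,
\end{cases}
\end{equation}
with $\kappa(x,x)=0$. For non-zero real $x,y$ define
\begin{equation}\label{eps}
\epsilon(x,y)=\tfrac14\big[\sgn(y)\,\kappa(|x|,|y|)-\sgn(x)\,\kappa(|y|,|x|)\big].
\end{equation}
We write $\C_+$ for the open upper half-plane and $\Delta(u)=\prod_{i<j}(u_j-u_i)$.

\begin{thm}\label{T1}
Let $q+2p=n$. The event that $X$ has $q$ real eigenvalues $x_1<\dots<x_q$ and $p$ eigenvalues $z_1,\dots,z_p\in\C_+$, listed by increasing real part, has density
\begin{equation}\label{pdf}
\frac1{Z_n}\,\big|\Delta(\bar z_1,z_1,\dots,\bar z_p,z_p,x_1,\dots,x_q)\big|\;
\Pf\big[\epsilon(x_i,x_j)\big]_{i,j=1}^q\;\prod_{j=1}^p\frac{\omega(|z_j|)}2
\end{equation}
with respect to Lebesgue measure, where
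\begin{equation}\label{Z}
Z_n=\prod_{j=0}^{n-1}\mu(j)\prod_{0\le i<j<n}(j-i)^{(-1)^{j-i}} .
\end{equation}
If $q$ is odd, the matrix in the Pfaffian is bordered antisymmetrically, with last column $\frac12w_0(|x_i|)$.
\end{thm}

For two GUE matrices, the weight attached to a complex pair is $\omega(r)=8\pi K_0(4r)$.

Our second main result concerns the number $\NR$ of real eigenvalues of $X$. Put
\begin{equation}\label{Phi}
F(s)=\frac4{\pi^2}\sum_{d\in2\mathbb Z+1}\frac{1-e^{-sd^2/4}}{d^2},\qquad
\Phi(\tau)=\int_0^1F(\tau/t)\,dt .
\end{equation}
Both functions increase strictly from $0$ to $1$ on $(0,\infty)$.

\begin{thm}\label{T2}
Let $n$ be even, let $0\le\nu_m\le\bar\nu$ for all $m$, and set $\tau=(M+1)/n$. Then
\begin{equation}\label{meanvar}
\E\,\NR=n\,\Phi(\tau)+O(\log^2n),\qquad
\Var\NR=2n\big(\Phi(2\tau)-\Phi(\tau)\big)+O(\log^4n),
\end{equation}
with constants depending only on $\bar\nu$, and so uniformly in $M$. In particular, for fixed $M$,
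\begin{equation}\label{fixedM}
\E\,\NR=\frac4{\pi^{3/2}}\sqrt{(M+1)n}+O(\log^2n),\qquad
\frac{\Var\NR}{\E\,\NR}\longrightarrow2\sqrt2-2 .
\end{equation}
If $n\to\infty$ with $M=O(n)$, then $(\NR-\E\,\NR)/\sqrt{\Var\NR}$ converges in distribution to a standard Gaussian.
\end{thm}

Thus a positive proportion $\Phi(\tau)$ of the spectrum is real when $M$ is of order $n$.

Theorem~\ref{T1} is proved in Section~\ref{sec:pdf}. In Section~\ref{sec:corr} we invert the matrix of skew moments and obtain all correlation functions. Their limit at the origin is the subject of Section~\ref{sec:origin}. Section~\ref{sec:real} gives the exact distribution of $\NR$ and proves Theorem~\ref{T2}, using two estimates that are established in the appendix.

\subsection{First motivation: exactly solvable matrix products}

The exact theory of matrix products began with Ginibre factors, for which both the eigenvalues \cite{AB} and the singular values \cite{AIK} are determinantal. It relies on factors that are invariant under independent unitary multiplications on the left and right. The paper \cite{FIL} inserted one indefinite Hermitian matrix into such a product, and asked which other kinds of factor could then be multiplied in. Kieburg \cite{Ki19} extended the construction to all P\'olya ensembles by harmonic analysis. In both works the eigenvalues are those of a Hermitian matrix times a positive one.

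The product of two GUE matrices is the most basic example outside this framework. Its large-$n$ spectrum was studied diagrammatically by Gudowska-Nowak, Janik, Jurkiewicz and Nowak \cite{GJJN} and by Burda, Janik and Waclaw \cite{BJW}. They found a rotationally symmetric density, which in \cite{BJW} is identified with that of a product of two Ginibre matrices. We have not found the finite-$n$ law in the literature.

The Schur function averages of the GUE have a product form \cite{DFI}. Our main observation is that in a product of \emph{two} such matrices these averages combine into a Cauchy determinant. Schur averages were computed from the known eigenvalue density of the real Ginibre ensemble by Sommers and Khoruzhenko \cite{SK} and by Forrester and Rains \cite{FR}. Here we argue in the opposite direction and recover the density from the averages.

\subsection{Second motivation: real eigenvalues of pseudo-Hermitian matrices}

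The matrix $X$ is self-adjoint for the indefinite form defined by $W_M$, that is, it is pseudo-Hermitian. The closest exact results that we know of concern a fixed metric. Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ} obtained the joint density of the Wilson--Dirac matrix model by integrating over the pseudo-unitary group, and Kieburg \cite{Ki12} showed that it is Pfaffian. Feinberg and Riser \cite{FeR} studied a GUE matrix times a deterministic metric at large $n$. Xiao et al.\ \cite{Xiao} found numerically that balanced pseudo-Hermitian ensembles have about $\sqrt n$ real eigenvalues, with statistics different from those of real matrices.

For real matrices much more is known. A product of $M$ real Ginibre matrices is Pfaffian \cite{FI}. It has about $\sqrt{2Mn/\pi}$ real eigenvalues \cite{EKS,Si}, and there is a crossover when $M$ is of order $n$ \cite{ABy}. For a single real Ginibre matrix the ratio of variance to mean tends to $2-\sqrt2$ \cite{FN}. Theorem~\ref{T2} gives the corresponding laws for Hermitian factors, with different constants.

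\section{Schur function averages and the joint eigenvalue density}\label{sec:pdf}

We first compute the Schur averages of the measure \eqref{pdf}, and then those of a bounded version of $X$. Comparing the two proves Theorem~\ref{T1}.

\subsection{A skew product}

Define $\langle f,g\rangle=\langle f,g\rangle_\R+\langle f,g\rangle_\C$, where
\begin{equation}\label{skew}
\begin{split}
\langle f,g\rangle_\R&=\iint_{\R^2}f(x)g(y)\epsilon(x,y)\,dx\,dy,\\
\langle f,g\rangle_\C&=\frac1{2i}\int_{\C_+}\big[f(\bar z)g(z)-f(z)g(\bar z)\big]\omega(|z|)\,d^2z .
\end{split}
\end{equation}
The next two lemmas do not use the special form \eqref{w}. They hold for any $w_0,w_1\ge0$ whose moments $\mu_\sigma(s)$ are finite for $s>-1$.

\begin{lemma}\label{Lskew}
Both parts of $\langle u^k,u^l\rangle$ vanish if $k$ and $l$ have the same parity. If $k$ is even, $l$ is odd and $c=(k+l)/2$, then
\begin{equation}\label{moments}
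\langle u^k,u^l\rangle_\C=\frac{\mu_0(c)\mu_1(c)}{l-k},\qquad
\langle u^k,u^l\rangle=\frac{\mu_0(k)\mu_1(l)}{l-k}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $(\xi,\eta)=(re^{-t},re^t)$ gives
\begin{equation}\label{omegamom}
\int_0^\infty r^{2c}\omega(r)\,2r\,dr=\mu_0(c)\mu_1(c).
\end{equation}
The angular integral in $\langle u^k,u^l\rangle_\C$ is $\int_0^\pi\sin((l-k)\theta)\,d\theta$. It equals $2/(l-k)$ for odd $l-k$ and vanishes otherwise. This settles the complex part.

The real part vanishes for equal parities because $\epsilon(-x,-y)=-\epsilon(x,y)$. For even $k$ and odd $l$ it equals $\int_0^\infty\!\int_0^\infty x^ky^l\kappa(x,y)\,dx\,dy$. Put $\xi=xe^{-t}$ and $\eta=ye^t$ in \eqref{kappa}. The two cases then combine into one oriented integral, and we get
\[
\iint w_0(\xi)w_1(\eta)\,\xi^k\eta^l\int_0^{\frac12\log(\eta/\xi)}e^{(k-l)t}\,dt\,d\xi\,d\eta
=\iint w_0(\xi)w_1(\eta)\frac{\xi^k\eta^l-(\xi\eta)^c}{l-k}\,d\xi\,d\eta .
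\]
Adding the complex part gives \eqref{moments}. The same substitution shows that all the integrals converge absolutely.
\end{proof}

Let $\Pi$ be the signed measure on conjugation-invariant multisets $\{u_1,\dots,u_n\}$ whose density is \eqref{pdf} without the factor $1/Z_n$. The following identity is of the type found by de Bruijn \cite{dB}, and by Sinclair \cite{Sin} for real matrices.

\begin{lemma}\label{LdB}
For measurable functions $f_1,\dots,f_n$ of polynomial growth,
\begin{equation}\label{dB}
\int\frac{\det[f_i(u_j)]_{i,j=1}^n}{\Delta(u)}\,d\Pi=\Pf\big[\langle f_i,f_j\rangle\big]_{i,j=1}^n .
\end{equation}
If $n$ is odd, the matrix on the right is bordered by the column $\frac12\int_\R f_i(x)w_0(|x|)\,dx$.
\end{lemma}

\begin{proof}
Let $n=2N$, and write $\langle f,g\rangle=\int f(u)g(v)\,d\Lambda(u,v)$. By the definition of the Pfaffian, the right side of \eqref{dB} equals
\[
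\frac1{2^NN!}\int\det[f_i(u_j)]\,d\Lambda(u_1,u_2)\cdots d\Lambda(u_{n-1},u_n).
\]
There are $\binom Np$ ways to choose $p$ factors in which to take the complex part of $\Lambda$. By antisymmetry, each such factor contributes $2\cdot\omega(|z|)\,d^2z/(2i)$, with the two arguments set equal to $(\bar z,z)$. Antisymmetrising the remaining factors $\epsilon(x_1,x_2)\cdots\epsilon(x_{q-1},x_q)$ gives $2^{q/2}(q/2)!\Pf[\epsilon(x_i,x_j)]/q!$. The numerical factors combine to $1/(p!\,q!)$, which is absorbed by ordering the variables. For ordered $x_i$ we have $\Delta(\bar z_1,z_1,\dots,x_q)=i^p|\Delta|$, and \eqref{dB} follows. For odd $n$ the proof is the same, with one further factor $\frac12w_0(|u_n|)\,du_n$ on $\R$.
\end{proof}

For distinct non-negative integers $\ell=(\ell_1,\dots,\ell_n)$, let $s_\ell(u)=\det[u_j^{\ell_i}]/\Delta(u)$. Up to sign these are the Schur polynomials, so they span the symmetric polynomials. Put $n_0=\lceil n/2\rceil$ and $n_1=\lfloor n/2\rfloor$. We call $\ell$ \emph{balanced} if it has $n_0$ even and $n_1$ odd entries. In that case we list it as $(k_1,l_1,k_2,l_2,\dots)$, with the $k_i$ even and the $l_j$ odd. Below, $\propto$ means equality up to a factor that does not depend on $\ell$.

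Take $f_i=u^{\ell_i}$ in \eqref{dB}. By Lemma~\ref{Lskew} the Pfaffian vanishes unless $\ell$ is balanced. For balanced $\ell$ it equals
\[
\prod_i\mu(\ell_i)\;\det\Big[\frac1{l_j-k_i}\Big],
\]
where a last column of ones is added if $n$ is odd. Cauchy's determinant formula gives
\begin{equation}\label{PiSchur}
\int s_\ell\,d\Pi\ \propto\ \prod_{i=1}^n\mu(\ell_i)\;\frac{\Delta(k)\Delta(l)}{\prod_{i,j}(l_j-k_i)} .
\end{equation}
For odd $n$, this follows from the even case by sending one $l_j$ to infinity. At $\ell=(0,1,\dots,n-1)$ the determinant is positive, and the same evaluation shows that the total mass of $\Pi$ is the number $Z_n$ in \eqref{Z}.

\subsection{Proof of Theorem~\ref{T1}}

To have a determinate moment problem, we first make the matrices bounded. For an integer $L\ge1$, replace the eigenvalue weight $e^{-x^2}$ of $H$ and $H'$ by $(1-x^2/L)_+^L$. Likewise replace the eigenvalue weight $x^{\nu_m}e^{-x}$ of $G_mG_m^\dagger$ by $x^{\nu_m}(1-x/L)_+^L$. All unitary invariances are kept. Call the resulting product $X^L$, and define
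\[
h_\sigma(x)=2x^\sigma(1-x^2/L)_+^{L+n_\sigma-1},\qquad
\chi_m(x)=x^{\nu_m}(1-x/L)_+^{L+n-1},
\]
\[
w^L_\sigma=h_\sigma*h_\sigma*\chi_1*\cdots*\chi_M .
\]
A superscript $L$ marks any object built from $w^L_\sigma$ in place of $w_\sigma$.

\begin{prop}\label{Pschur}
The average $\E\,s_\ell(X^L)$ vanishes unless $\ell$ is balanced. For balanced $\ell$,
\begin{equation}\label{XSchur}
\E\,s_\ell(X^L)\ \propto\ \prod_{i=1}^n\mu^L(\ell_i)\;\frac{\Delta(k)\Delta(l)}{\prod_{i,j}(l_j-k_i)} .
\end{equation}
\end{prop}

\begin{proof}
By Schur's lemma, the Haar average of $s_\ell(AUBU^\dagger)$ over $U(n)$ is $s_\ell(A)s_\ell(B)/s_\ell(I)$. Moreover $s_\ell(G^\dagger AG)=s_\ell(AGG^\dagger)$ and $s_\ell(I)\propto\Delta(\ell)$. For the bounded matrices we therefore have
\begin{equation}\label{factor}
\E\,s_\ell(X^L)\ \propto\ \frac{\big(\E\,s_\ell(H)\big)^2}{\Delta(\ell)}\prod_{m=1}^M\frac{\E\,s_\ell(G_mG_m^\dagger)}{\Delta(\ell)} .
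\end{equation}

We evaluate the averages on the right with the following beta function identity. For integers $0\le c<K$,
\begin{equation}\label{beta}
B(s+c,L+1)=B(s,L+K)\,\frac{\Gamma(L+1)}{\Gamma(L+K)}\,(s)_c\,(s+L+c+1)_{K-1-c}.
\end{equation}
The product of Pochhammer symbols is a polynomial in $s$ of degree $K-1$. Hence $\det[B(s_i+c,L+1)]$, with $1\le i\le K$ and $0\le c<K$, is a constant multiple of $\Delta(s)\prod_iB(s_i,L+K)$.

By the Andr\'eief identity,
\[
\E\,s_\ell(H)\propto\det\Big[\int_\R x^{\ell_i+j-1}(1-x^2/L)_+^L\,dx\Big]_{i,j=1}^n .
\]
An entry is zero unless $\ell_i$ and $j-1$ have the same parity $\sigma$. So the determinant vanishes for unbalanced $\ell$, and otherwise splits into blocks of sizes $n_0$ and $n_1$. In block $\sigma$ the entries are $L^{s_i+c}B(s_i+c,L+1)$, where $s_i=(\ell_i+\sigma+1)/2$ and $0\le c<n_\sigma$. Since $L^{s_i}B(s_i,L+n_\sigma)=\int_0^\infty x^{\ell_i}h_\sigma(x)\,dx$, we obtain
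\[
\E\,s_\ell(H)\propto\Delta(k)\Delta(l)\prod_i\int_0^\infty x^{k_i}h_0(x)\,dx\ \prod_j\int_0^\infty x^{l_j}h_1(x)\,dx .
\]
The same argument with $K=n$ and $s_i=\ell_i+\nu_m+1$ gives
\[
\E\,s_\ell(G_mG_m^\dagger)\propto\Delta(\ell)\prod_i\int_0^\infty x^{\ell_i}\chi_m(x)\,dx .
\]
Insert both formulas into \eqref{factor}. Moments multiply under $*$, and $\Delta(\ell)\propto\Delta(k)\Delta(l)\prod_{i,j}(l_j-k_i)$. This proves \eqref{XSchur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{PiSchur} and \eqref{XSchur}, the eigenvalue law of $X^L$ and the signed measure $\Pi^L/Z_n^L$ give the same integral to every symmetric polynomial. Here the constant of proportionality is fixed by the polynomial $1$.

Both measures have compact support. For $\Pi^L$ this holds because, if $w_0^L$ and $w_1^L$ vanish beyond $r_0$, then \eqref{kappa} shows that $\omega^L(r)=0$ for $r>r_0$ and $\kappa^L(x,y)=0$ for $\max(x,y)>r_0$.

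The elementary symmetric polynomials identify the set of conjugation-invariant multisets homeomorphically with $\R^n$. Under this map we obtain two compactly supported signed measures on $\R^n$ with the same moments. By the Weierstrass theorem they are equal.

Now let $L\to\infty$. The laws of the bounded matrices converge in total variation to the Gaussian ones, by Scheff\'e's lemma. The functions $h_\sigma$ and $\chi_m$ are bounded by $2x^\sigma e^{-x^2}$ and $x^{\nu_m}e^{-x}$ respectively, and converge to them. Also $(2x^\sigma e^{-x^2})*(2x^\sigma e^{-x^2})=4x^\sigma K_0(2x)$. Hence $w^L_\sigma$, $\omega^L$ and $\kappa^L$ converge pointwise to $w_\sigma$, $\omega$ and $\kappa$, and are dominated by them in absolute value. By dominated convergence, $\Pi^L/Z^L_n\to\Pi/Z_n$ in total variation.
\end{proof}

\begin{remark}
The exponent $L$ may be chosen separately for each factor. So the proof also gives the joint density for symmetric Jacobi matrices and truncated unitary matrices, and for any mixture of these with the Gaussian factors. Only $w_0$ and $w_1$ change.
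\end{remark}

\section{Skew moments and correlations}\label{sec:corr}

From now on $n=2N$ is even. The indices $a,b$ run over $0,\dots,N-1$, and we write
\[
d=2b+1-2a .
\]
In the basis $e_j(u)=u^j/\mu(j)$, Lemma~\ref{Lskew} reads $\langle e_{2a},e_{2b+1}\rangle=1/d$. This matrix does not depend on $M$ or on the $\nu_m$. To invert it, put $g_a=(\frac12)_a/a!$ and
\begin{equation}\label{ab}
\alpha_a=(2N-2a-1)\,g_a\,g_{N-1-a},\qquad\beta_b=(2b+1)\,g_b\,g_{N-1-b}.
\end{equation}

\begin{lemma}\label{LO}
The $N\times N$ matrix with entries $O_{ab}=\sqrt{\alpha_a\beta_b}/d$ is orthogonal.
\end{lemma}

\begin{proof}
Computing residues gives the partial fraction expansion
\[
f(t):=\frac{\prod_b(t-2b-1)}{\prod_a(t-2a)}=1-\sum_a\frac{\alpha_a}{t-2a},
\]
and the product form gives $f'(2b+1)=1/\beta_b$. Since $f(2b+1)=0$, we have $\sum_a\alpha_a/(2b+1-2a)=1$ for every $b$. Subtracting two of these identities shows that distinct columns of $O$ are orthogonal. Finally $\sum_a\alpha_a/d^2=f'(2b+1)$, so the columns have unit length.
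\end{proof}

We regard the eigenvalues as a point process on $\mathcal S=(\R\setminus\{0\})\cup\C_+$, with Lebesgue measure on each part. Set $\epsilon(u,v)=0$ unless both arguments are real, and define
\begin{equation}\label{phi}
\phi_j(u)=\begin{cases}\int_\R\epsilon(u,y)\,e_j(y)\,dy,&u\in\R\setminus\{0\},\\[.3ex]
\frac i2\,\omega(|u|)\,e_j(\bar u),&u\in\C_+,\end{cases}
\qquad
V_j(u)=\begin{pmatrix}e_j(u)\\ \phi_j(u)\end{pmatrix}.
\end{equation}

\begin{thm}\label{T3}
The $q$-point correlation function of the eigenvalues of $X$ on $\mathcal S$ is $\Pf[K_n(u_i,u_j)]_{i,j=1}^q$, where
\begin{equation}\label{Kn}
K_n(u,v)=\sum_{a,b=0}^{N-1}\frac{\alpha_a\beta_b}{2b+1-2a}\Big(V_{2a}(u)V_{2b+1}(v)^T-V_{2b+1}(u)V_{2a}(v)^T\Big)
-\begin{pmatrix}0&0\\0&\epsilon(u,v)\end{pmatrix}.
\end{equation}
\end{thm}

\begin{proof}
We follow the method of Rains \cite{Ra} and of Borodin and Sinclair \cite{BS}. Let $h$ be a bounded function on $\mathcal S$, extended by zero to the lower half-plane, and let $A=[\langle e_i,e_j\rangle]_{i,j=0}^{n-1}$. By Theorem~\ref{T1} and Lemma~\ref{LdB}, we have $\E\prod_j(1+h(u_j))=\Pf(A+A_h)/\Pf A$, where
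\[
(A_h)_{ij}=\int_{\mathcal S}h\,(e_i\phi_j-\phi_ie_j)+\iint_{\R^2}h(x)e_i(x)\,\epsilon(x,y)\,h(y)e_j(y)\,dx\,dy .
\]
To read off the term of order $q$ in $h$, replace $h$ by point masses $t_1,\dots,t_q$ at $u_1,\dots,u_q$, and extract the coefficient of $t_1\cdots t_q$.

Write $t=\operatorname{diag}(t_1,\dots,t_q)$ and $\mathcal E=[\epsilon(u_i,u_j)]$. Let $V$ be the $2q\times n$ matrix whose rows are $(e_j(u_i))_j$ followed by $(\phi_j(u_i))_j$. Then $A_h=V^TDV$, with
\[
D=\begin{pmatrix}t\mathcal Et&t\\-t&0\end{pmatrix},\qquad
-D^{-1}=\begin{pmatrix}0&t^{-1}\\-t^{-1}&-\mathcal E\end{pmatrix}.
\]
Sylvester's determinant identity gives
\[
\frac{\det(A+A_h)}{\det A}=\det D\,\det\big(-D^{-1}+VA^{-T}V^T\big).
\]
Reorder the indices into $2\times2$ blocks. The right side becomes $\det(J+[\sqrt{t_it_j}\,K(u_i,u_j)])$, where $J$ is the standard symplectic matrix and
\[
K(u,v)=\sum_{i,j}(A^{-T})_{ij}V_i(u)V_j(v)^T-\operatorname{diag}(0,\epsilon(u,v)).
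\]
Take the square root that equals $1$ at $t=0$. Its coefficient of $t_1\cdots t_q$ is $\Pf[K(u_i,u_j)]$.

By Lemma~\ref{LO}, the only non-zero entries of $A^{-T}$ are $(A^{-T})_{2a,2b+1}=-(A^{-T})_{2b+1,2a}=\alpha_a\beta_b/d$. Hence $K=K_n$.
\end{proof}

\section{Scaling limit at the origin}\label{sec:origin}

In our normalisation the eigenvalues nearest to the origin are of order one, so no rescaling is needed. The kernel \eqref{Kn} depends on $n$ only through $\alpha_a\beta_b$ and the range of summation. By Stirling's formula,
\begin{equation}\label{stirling}
\alpha_a\beta_b=\frac4{\pi^2}\sqrt{\frac{(b+1)(N-a)}{(a+1)(N-b)}}\,\big(1+O(\eta_{ab})\big),
\end{equation}
where
\[
\eta_{ab}=\frac1{a+1}+\frac1{b+1}+\frac1{N-a}+\frac1{N-b}\le4 .
\]

\begin{thm}\label{T4}
Fix $M$ and $\nu_1,\dots,\nu_M$. As $n\to\infty$ through even integers, $K_n$ converges uniformly on compact subsets of $\mathcal S\times\mathcal S$ to
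\begin{equation}\label{Kinf}
K_\infty(u,v)=\frac2\pi\sum_{a,b=0}^\infty\frac{(2b+1)g_ag_b}{2b+1-2a}\Big(V_{2a}(u)V_{2b+1}(v)^T-V_{2b+1}(u)V_{2a}(v)^T\Big)
-\begin{pmatrix}0&0\\0&\epsilon(u,v)\end{pmatrix}.
\end{equation}
The series converges absolutely. All correlation functions converge locally uniformly to the corresponding Pfaffians of $K_\infty$.
\end{thm}

\begin{proof}
We first show that, on each compact subset of $\mathcal S$,
\begin{equation}\label{Vbound}
|V_j(u)|\le C/(j+1).
\end{equation}
For $e_j$, and for $\phi_j$ on $\C_+$, this holds because $\mu(j)$ grows faster than any exponential.

Next let $u$ be real, $x=|u|$, and let $j$ be odd. Then $\phi_j(u)=\frac1{2\mu_1(j)}\int_0^\infty\kappa(x,y)y^j\,dy$. Treating $y>x$ and $y<x$ separately in \eqref{kappa} gives
\[
\int_0^\infty|\kappa(x,y)|\,y^j\,dy\le\mu_1(j)\,x^{-j-1}\int_0^xw_0(r)\,r^j\,dr+x^{j-1}\mu_0(0)\mu_1(0).
\]
Splitting the integral at $x/2$, we also have
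\[
x^{-j-1}\int_0^xw_0(r)\,r^j\,dr\le\frac{\sup_{[x/2,x]}w_0}{j+1}+\frac{2^{-j}\mu_0(0)}x .
\]
These two bounds give \eqref{Vbound}. For even $j$ the argument is the same with $w_0$ and $w_1$ interchanged.

For fixed $a,b$ we have $\alpha_a\beta_b\to\frac2\pi(2b+1)g_ag_b$. By \eqref{stirling} and \eqref{Vbound}, the $(a,b)$ term of \eqref{Kn} is at most
\[
\frac C{(a+1)^{3/2}(b+1)^{1/2}|d|}\sqrt{\frac{N-a}{N-b}} .
\]
For $b\le N/2$ the square root is at most $\sqrt2$. The remaining factor is summable over all $a,b\ge0$, since $\sum_b(b+1)^{-1/2}|d|^{-1}$ is bounded uniformly in $a$ by H\"older's inequality. Dominated convergence therefore applies to these terms.

For $b>N/2$ we bound the square root by $1+|d|/(N-b)$. These terms then sum to $O(N^{-1/2}\log N)$.

Finally, $|\kappa(x,y)|\le\omega(\sqrt{xy})$, so $\epsilon$ is locally bounded. The convergence of the Pfaffians follows.
\end{proof}

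The limit has a convenient form in terms of Meijer $G$-functions. By \eqref{omegamom} and the duplication formula,
\[
\omega(r)=4\pi\,G^{2M+2,0}_{0,2M+2}\big(4r^2\,\big|\,0,0,\nu_1,\nu_1,\dots,\nu_M,\nu_M\big).
\]
Define also
\[
\mathcal G(u)=\sum_{j\ge0}\frac{u^j}{j!\prod_m\Gamma(j+\nu_m+1)}=G^{1,0}_{0,M+1}\big(-u\,\big|\,0,-\nu_1,\dots,-\nu_M\big).
\]

\begin{prop}\label{Pmeijer}
The upper left entry of $K_\infty$ is an entire function of its two arguments. For complex $r$ and $t$, its value at $(re^{-t},re^t)$ is
\begin{equation}\label{D}
\frac2{\pi^3}\int_0^t\Big(\mathcal G(2re^{-s})\,\mathcal G(2re^s)-\mathcal G(-2re^{-s})\,\mathcal G(-2re^s)\Big)ds .
\end{equation}
For $r>0$ and $0<\theta<\pi$, the limiting density of complex eigenvalues is
\begin{equation}\label{rho}
\rho_\C(re^{i\theta})=\frac{\omega(r)}{\pi^3}\int_0^\theta\Big(|\mathcal G(2re^{is})|^2-|\mathcal G(-2re^{is})|^2\Big)ds .
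\end{equation}
\end{prop}

\begin{proof}
Put $k=2a$ and $l=2b+1$. The duplication formula gives
\[
\frac2\pi\,\frac{(2b+1)g_ag_b}{\mu(k)\mu(l)}=\frac4{\pi^3}\,\frac{2^{k+l}}{k!\,l!\prod_m\Gamma(k+\nu_m+1)\Gamma(l+\nu_m+1)} .
\]
At $(u,v)=(re^{-t},re^t)$ we have $(u^kv^l-u^lv^k)/d=r^{k+l}\int_0^t(e^{ds}+e^{-ds})\,\mathrm ds$. Summing over $k$ and $l$ yields \eqref{D}.

The density at $z\in\C_+$ is the upper right entry of $K_\infty(z,z)$. By \eqref{phi}, this is $\frac i2\omega(|z|)$ times the upper left entry evaluated at $(z,\bar z)$. Taking $t=-i\theta$ in \eqref{D} gives \eqref{rho}.
\end{proof}

For the product of two GUE matrices $\mathcal G(u)=e^u$, and \eqref{rho} becomes
\[
\rho_\C(re^{i\theta})=\frac{16}{\pi^2}K_0(4r)\int_0^\theta\sinh(4r\cos s)\,ds .
\]
As $r\to\infty$ with $\theta$ fixed, Laplace's method gives $\rho_\C\sim1/(\pi r)$. This agrees with the global density of \cite{BJW} in our normalisation. Near the real axis the density is depleted: if $\theta=t/\sqrt{2r}$, then $\pi r\rho_\C\to\erf(t)$.

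\section{The real spectrum}\label{sec:real}

The distribution of $\NR$ is determined by the ratios
\begin{equation}\label{R}
R_{ab}=\frac{\mu_0(a+b+\frac12)\,\mu_1(a+b+\frac12)}{\mu_0(2a)\,\mu_1(2b+1)} .
\end{equation}
Let $B$ be the matrix with entries $B_{ab}=O_{ab}(1-R_{ab})$, and put $T=O^TB$.

\begin{prop}\label{Pgen}
We have $\E\,\zeta^{\NR/2}=\det\big(I+(\zeta-1)T\big)$.
\end{prop}

\begin{proof}
Multiplying $\epsilon$ by $\zeta$ multiplies the density \eqref{pdf} by $\zeta^{q/2}$. By Lemmas~\ref{Lskew} and~\ref{LdB},
\[
\E\,\zeta^{\NR/2}=\frac{\det\big[(R_{ab}+\zeta(1-R_{ab}))/d\big]}{\det[1/d]}=\frac{\det(O+(\zeta-1)B)}{\det O}.
\]
The claim follows because $O$ is orthogonal.
\end{proof}

For example, the product of two $2\times2$ GUE matrices has real spectrum with probability $\frac12$. For $4\times4$ matrices, the probabilities of $0$, $2$ and $4$ real eigenvalues are $\frac{21}{64}$, $\frac{79}{128}$ and $\frac7{128}$.

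We shall compare $O$ and $B$ with matrices whose columns are explicit. For $a\in\mathbb Z$ and $0\le b<N$, put
\[
\tilde O_{ab}=\frac2{\pi d},\qquad\tilde R_{ab}=e^{-s_bd^2/4},\qquad\tilde B_{ab}=\tilde O_{ab}(1-\tilde R_{ab}),\qquad s_b=\frac{M+1}{2(b+1)} .
\]
The columns of $\tilde O$ are orthonormal in $\ell^2(\mathbb Z)$. We extend $O$ and $B$ by zero rows. The operator norm is written $\|\cdot\|$ and the Hilbert--Schmidt norm $\|\cdot\|_2$. In this section and in the appendix, constants depend only on $\bar\nu$.

\begin{lemma}\label{Lest}
For $0\le a,b<N$ we have $0<R_{ab}\le C$ and
\begin{equation}\label{est}
|O_{ab}^2-\tilde O_{ab}^2|\le C\,\eta_{ab}/|d|,\qquad|R_{ab}-\tilde R_{ab}|\le C\min(1,|d|\,\eta_{ab}).
\end{equation}
\end{lemma}

\begin{lemma}\label{Lsym}
We have $\|B\|=O(\log n)$ and $\|T-T^T\|_2=O(\log^2n)$.
\end{lemma}

Both lemmas are proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{T2}]
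Proposition~\ref{Pgen} gives
\[
\E\,\NR=2\tr T,\qquad\Var\NR=4(\tr T-\tr T^2).
\]
Since $O$ is orthogonal, $\tr T^2=\|B\|_2^2-\frac12\|T-T^T\|_2^2$. With Lemma~\ref{Lsym} this gives
\begin{equation}\label{traces}
\tr T=\sum_{a,b}O_{ab}^2(1-R_{ab}),\qquad
\tr T-\tr T^2=\sum_{a,b}O_{ab}^2(R_{ab}-R_{ab}^2)+O(\log^4n).
\end{equation}

Comparison with harmonic sums shows that
\begin{equation}\label{sums}
\sum_{0\le a,b<N}\frac{\eta_{ab}}{|d|}=O(\log^2n),\qquad\sum_{0\le b<N}\ \sum_{a\notin[0,N)}\tilde O_{ab}^2=O(\log n).
\end{equation}
By Lemma~\ref{Lest}, we may therefore replace $O,R$ by $\tilde O,\tilde R$ in \eqref{traces} and let $a$ run over $\mathbb Z$, with an error $O(\log^2n)$. The two sums become $\sum_bF(s_b)$ and $\sum_b(F(2s_b)-F(s_b))$.

The function $F$ is monotone with values in $[0,1]$. Hence
\[
\sum_bF(s_b)=N\Phi(\tau)+O(1),\qquad\sum_bF(2s_b)=N\Phi(2\tau)+O(1).
\]
This proves \eqref{meanvar}.

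Comparing a sum with an integral gives
\[
F'(s)=\frac1{\pi^2}\sum_{d\in2\mathbb Z+1}e^{-sd^2/4}=\pi^{-3/2}s^{-1/2}+O(1).
\]
So $F(s)=2\pi^{-3/2}\sqrt s+O(s)$. Using also $F\le1$, we get
\begin{equation}\label{small}
\Phi(\tau)=4\pi^{-3/2}\sqrt\tau+O(\tau\log(1/\tau)),\qquad\tau\to0 .
\end{equation}
This proves \eqref{fixedM}.

Finally suppose that $M=O(n)$, and put $v=\sqrt{(M+1)n}\ge\sqrt n$. By \eqref{meanvar}, \eqref{small} and the strict monotonicity of $\Phi$, the variance of $\NR$ is bounded above and below by constant multiples of $v$ for large $n$. The estimates above also show that $\tr T=O(v)$ and $\|B\|_2^2=O(v)$. For $j\ge2$, Lemma~\ref{Lsym} then gives
\[
|\tr T^j|\le\|B\|^{j-2}\|B\|_2^2=O(v\log^{j-2}n).
\]
By Proposition~\ref{Pgen}, the $j$-th cumulant of $\NR$ is a fixed linear combination of $\tr T,\dots,\tr T^j$. After standardisation it is $O(v^{1-j/2}\log^{j-2}n)$, which tends to zero for $j\ge3$. The central limit theorem follows by the method of moments.
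\end{proof}

\section{Conclusion and outlook}

The Hermitised products of \cite{FIL} remain exactly solvable when two of them are multiplied together, although the spectrum then leaves the real line. The resulting Pfaffian processes all have the same normalised skew moments $1/(l-k)$, for even $k$ and odd $l$. The number and type of the factors enter only through two weight functions. This common structure is the reason why the count of real eigenvalues can be treated uniformly in $M$.

Several questions are left open. Theorem~\ref{T1} holds for every $n$, but we have worked out the kernel and the asymptotics only for even $n$. We have not taken the bulk and edge limits of \eqref{Kn}. We expect Theorem~\ref{T4} and the constants in \eqref{fixedM} to persist for complex Wigner matrices, but our method needs unitary invariance and does not prove this. Finally, the Schur averages of a product of three GUE matrices are again explicit. Its characteristic polynomial is not real, however, so the argument of Section~\ref{sec:pdf} does not identify its eigenvalue law.

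\appendix

\section{Proofs of Lemmas~\ref{Lest} and~\ref{Lsym}}

\begin{proof}[Proof of Lemma~\ref{Lest}]
The numbers $x=(b+1)/(a+1)$ and $y=(N-a)/(N-b)$ lie on the same side of $1$. Therefore
\[
|\sqrt{xy}-1|\le|x-1|+|y-1|\le|d|\,\eta_{ab}.
\]
By \eqref{stirling}, $\alpha_a\beta_b=4/\pi^2+O(|d|\eta_{ab})$. This is the first bound in \eqref{est}.

Let $\psi=\Gamma'/\Gamma$. The derivative of $\log\Gamma(c+h)+\log\Gamma(c-h)$ with respect to $h^2$ is $(\psi(c+h)-\psi(c-h))/(2h)$. It equals $\psi'(\xi)$ for some $\xi$ with $|\xi-c|\le h$.

We apply this to each group of gamma functions in \eqref{R}. For the GUE factors, the centre is $c=(a+b+2)/2$, with $h=\frac14$ in the numerator and $h=|d+1|/4$ in the denominator. For the factor $G_m$, the centre is $c=a+b+\nu_m+\frac32$, with $h=0$ in the numerator and $h=|d|/2$ in the denominator. The mean value theorem gives
\begin{equation}\label{logR}
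-\log R_{ab}=\frac{d(d+2)}8\,\psi'(\xi_0)+\frac{d^2}4\sum_{m=1}^M\psi'(\xi_m).
\end{equation}
Here all the $\xi$'s are at least $\frac12$, and
\[
\xi_0=b+1+O(|d|),\qquad\xi_m=2(b+1)+O(|d|).
\]
Since $d(d+2)\ge-1$ and $\psi'$ is positive and decreasing, it follows that $R_{ab}\le C$.

It remains to prove the second bound in \eqref{est} when $|d|\eta_{ab}$ is below a small constant. In that case $\psi'(\xi)=1/\xi+O(\xi^{-2})$ turns \eqref{logR} into
\[
-\log R_{ab}=\frac{s_bd^2}4\big(1+O(|d|\eta_{ab})\big)+O(|d|\eta_{ab}).
\]
The bound follows because $te^{-t/2}$ is bounded for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lsym}]
For $0\le a,b<N$, the entries $O_{ab}$ and $\tilde O_{ab}$ have the same sign. Hence $(O_{ab}-\tilde O_{ab})^2\le|O_{ab}^2-\tilde O_{ab}^2|$. Lemma~\ref{Lest} and \eqref{sums} now give
\[
\|O-\tilde O\|_2=O(\log n),\qquad\|B-\tilde B\|_2=O(\log n).
\]
Also $|B_{ab}|\le C/|d|+C|O_{ab}-\tilde O_{ab}|$. The $N\times N$ matrix $[1/|d|]$ has row and column sums $O(\log n)$, so $\|B\|=O(\log n)$.

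Put $\tilde T=\tilde O^T\tilde B$. Then
\[
\|T-\tilde T\|_2\le\|O-\tilde O\|_2\,\|B\|+\|B-\tilde B\|_2=O(\log^2n).
\]
So it is enough to bound $\tilde T-\tilde T^T$. Let $j=b'-b\ne0$. Symmetrising the sum over $d$ gives
\[
\tilde T_{b'b}=-\frac4{\pi^2}\sum_{d\in2\mathbb Z+1}\frac{e^{-s_bd^2/4}}{d(d+2j)}
=-\frac4{\pi^2}\sum_{d\in2\mathbb Z+1}\frac{e^{-s_bd^2/4}}{d^2-4j^2}.
\]
The last denominator is even in $j$. Thus $\tilde T_{bb'}$ is given by the same sum, with $s_{b'}$ in place of $s_b$. We have
\[
|e^{-s_bd^2/4}-e^{-s_{b'}d^2/4}|\le\min\big(1,|\log(s_b/s_{b'})|\big)\le\min(1,|j|\,\eta_{bb'}),
\qquad\sum_{d\in2\mathbb Z+1}\frac1{|d^2-4j^2|}\le\frac{C\log n}{|j|}.
\]
Consequently
\[
\|\tilde T-\tilde T^T\|_2^2\le C\log^2n\sum_{b\ne b'}\frac{\eta_{bb'}}{|b'-b|}=O(\log^4n).\qedhere
\]
\end{proof}

\end{document}
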